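\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\newcommand{\PP}{\mathcal P}
\newcommand{\PN}{\mathcal P_{\frac1N}(X)}
\newcommand{\V}{\mathcal V}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\ii}{\mathrm i}
\newcommand{\bt}{\bar\theta}
\newcommand{\eps}{\varepsilon}

\title{Optimal correlated corrections in the de Finetti style representation
of finite exchangeable laws}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Carlier, Friesecke and V\"ogler represented the law of $k$ members of an
exchangeable sequence of length $N$ as a mixture of independent measures with
a series of universal correlated corrections. We determine how accurate such
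corrections can be. Let the state space be $X$, and put $\ell=\min(|X|,N)$ and
$m=\lfloor r/2\rfloor+1$. For all $0\le r<k\le N$, the smallest worst-case
total variation error of corrections that correlate at most $r$ bodies is
\[
\Big(\Theta(1)\,\min\Big\{1,\ \frac{k^2}{Nm},\
\frac kN\sqrt{1+\frac\ell m}\Big\}\Big)^{m},
\]
with absolute constants. Accurate approximation becomes possible when $r$ is
of order $\min\{k,\ k^2\ell/(N(N-k))\}$. Above this threshold it is achieved
by probability measures. Below it, it is impossible even with an arbitrary
prior and signed corrections of bounded mass.
\end{abstract}

\section{Introduction}

Symmetric $N$-particle problems with a $k$-body interaction, such as
multi-marginal optimal transport, depend only on the $k$-point marginal of an
exchangeable law. Such marginals are called $N$-representable. As
$N\to\infty$ they become mixtures of independent measures, by the theorem of
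de Finetti, Hewitt and Savage. This paper asks how much correlation must be
added at finite $N$ to reach a given accuracy.

\smallskip
{\bf Universal correlated corrections.} Let $X$ be a Polish space and $\PN$
the set of measures $\lambda=\frac1N\sum_{i=1}^N\delta_{x_i}$, which we regard
as urns. Let $F_{N,k}(\lambda)$ be the law of $k$ draws without replacement.
Carlier, Friesecke and V\"ogler \cite[Theorems 4.5 and 5.1]{CFV} proved that
$\mu_k$ is $N$-representable if and only if
\begin{equation}\label{rep}
\mu_k=\int_{\PN}F_{N,k}(\lambda)\,d\alpha(\lambda)
\end{equation}
for a probability measure $\alpha$, and they expanded $F_{N,k}(\lambda)$ as
$N^k(N-k)!/N!$ times a finite series in $1/N$ starting with
$\lambda^{\otimes k}$. The terms up to order $p$ correlate at most $2p$
coordinates, and the rest of the series is bounded by $(k!-1)/N^{p+1}$
\cite[Theorem 5.6]{CFV}. This is a result for small $k$. For fixed $p$, the
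total mass of the truncated expansion is unbounded as $k^2/N\to\infty$, even
if $X$ has two points.

\smallskip
{\bf Main results.} Put $\ell=\min(|X|,N)$ and
\begin{equation}\label{param}
m=\Big\lfloor\frac r2\Big\rfloor+1,\qquad
\omega_m=\frac kN\min\Big\{\frac km,\sqrt{1+\frac\ell m}\Big\},\qquad
R=\frac{k^2\ell}{N(N-k)},
\end{equation}
with $R=\infty$ if $k=N$. We first regroup the series in terms of the centered
diagonal measures $\Delta_s=\int(\delta_x-\lambda)^{\otimes s}d\lambda(x)$.
For example, with juxtaposition denoting the symmetrized tensor product,
\[
F_{N,4}(\lambda)=\lambda^4-\frac{6\,\Delta_2\lambda^2}{N-1}
+\frac{8\,\Delta_3\lambda}{(N-1)(N-2)}
+\frac{3N\Delta_2^2-6\Delta_4}{(N-1)(N-2)(N-3)} .
\]
Keeping the terms that correlate at most $r$ bodies leaves an error of at most
$(C\omega_m)^m$ whenever $C\omega_m\le1$, where $C$ is absolute
(Theorem \ref{T:upper}). For $r=2p$ the order in $N$ is that of \cite{CFV},
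but $k!$ is replaced by the $m$-th power of
$C\min\{k^2/m,\ k\sqrt{1+\ell/m}\}$.

Our second result is that this cannot be improved. No choice of $r$-body
corrections, polynomial in $\lambda$ or not, has worst-case error below
$(c\min\{1,\omega_m\})^m$. This holds for every $0\le r<k\le N$ and every
state space (Theorem \ref{T:opt}).

These bounds do not decide whether the error is small when $k$ is comparable
to $N$, they keep the prior of \eqref{rep}, and the truncated series is a
signed measure. Our third result addresses all three points. If
$r+1\ll\min\{R,k\}$, some $N$-representable law is almost singular to all
mixtures of $r$-body corrected independent measures of bounded mass, whatever
the prior (Theorem \ref{T:thresh}). If $r+1\gg R$, the original prior and
$r$-body corrected \emph{probability} measures give an exponentially small
error, and the exponent is optimal up to a constant factor for $r\le k/2$
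(Theorem \ref{T:pos}). For $r\ge k$ the representation \eqref{rep} is already
exact.

We do not identify the absolute constants. Above the threshold, our lower
bounds on the rate concern the prior of \eqref{rep} only.

\smallskip
{\bf Earlier work.} Without corrections, Diaconis and Freedman \cite{DF}
obtained the errors $O(k^2/N)$ and $O(\ell k/N)$, and Stam's entropy bound
\cite{Stam} gives $O(\sqrt\ell\,k/N)$; see \cite{JGK} for refinements. These
correspond to $m=1$. The centered expansion itself is not new. Roos
\cite{Roos}, refining Bobkov \cite{Bobkov}, used it to obtain higher-order
estimates against product test functions.

The closest results are those of Han and Niles-Weed \cite{HN1,HN2}, who
estimate this expansion in $L^2$. Their bounds control the $j$-body term by
$(C\frac kN\min\{\sqrt\ell,1+\ell/j\})^{j/2}$. In total variation we replace
the minimum by $\sqrt{1+\ell/j}$ and the exponent by $\lceil j/2\rceil$, and
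we obtain the further gain available on large state spaces. We know of no
earlier lower bounds against general $r$-body corrections, nor of an earlier
determination of the threshold.

The idea of truncating a square root in Section \ref{S:pos} comes from the
quantum exponential de Finetti theorem \cite{Renner,KM}. That theorem has no
classical counterpart with convex combinations of almost independent laws
\cite{MSR}; our densities are instead squares of polynomials. Multiplying dual
test functions is a standard device in the theory of approximate degree
\cite{Sherstov}, and the collision estimate in Lemma \ref{L:coll} follows
\cite{DGPP}.

\smallskip
Section \ref{S:prel} fixes notation. Sections \ref{S:upper} and \ref{S:opt}
prove the upper and lower bounds on the error. Sections \ref{S:thresh} and
\ref{S:pos} treat the two sides of the threshold, and Section \ref{S:ot}
returns to optimal transport.

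\section{Preliminaries and notations}\label{S:prel}

We assume $|X|\ge2$ and $2\le k\le N$, and write $\theta=k/N$ and
$\bt=1-\theta$, so that $R=\theta^2\ell/\bt$. The letters $c,C$ denote
positive absolute constants which may change from line to line. The norm
$\|\nu\|$ of a signed measure is the total mass of $|\nu|$. It lies between
one and two times the norm $\|\nu\|_{\rm TV}$ of \cite{CFV}. We write $[t^j]$
for the coefficient of $t^j$, and $(n)_j=n(n-1)\cdots(n-j+1)$. For $j\le n$ we
have $(n)_j\ge(n/e)^j$, and for $j\le k$
\begin{equation}\label{ratio}
(\theta/e)^j\le (k)_j/(N)_j\le\theta^j .
\end{equation}

\begin{defi}
For $\lambda\in\PP(X)$, the space $\V_r(\lambda)$ of \emph{$r$-body
corrections} of $\lambda^{\otimes k}$ is the linear span of the measures
$\nu\otimes\lambda^{\otimes(k-r)}$, with $\nu$ a finite signed measure on
$X^r$, and of their images under permutations of the coordinates. We set
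\[
E_r=\sup_{\lambda\in\PN}\ \inf_{G\in\V_r(\lambda)}\|F_{N,k}(\lambda)-G\|.
\]
\end{defi}
If $F_{N,k}(\lambda)$ is replaced in \eqref{rep} by any
$G(\lambda)\in\V_r(\lambda)$, the worst-case error is at least $E_r$, as one
sees from Dirac priors. We use the notation $\V_r$ also for other numbers of
coordinates.

In lower bounds we may assume $|X|=\ell$. Indeed, a Borel retraction $T$ onto
an $\ell$-point subset, applied in each coordinate, maps $\V_r(\lambda')$ into
$\V_r(T_\#\lambda')$, does not increase norms, and fixes the measures carried
by that subset. We call the points of $X$ \emph{colors}.

\smallskip
{\bf Groups of colors.} Let $X$ be finite and let $Y_1,\dots,Y_s$ be disjoint
sets of colors, containing $n_1,\dots,n_s$ balls of the urn. The
\emph{pattern} of a sample records to which group, if any, each draw belongs.
The number $K_i$ of draws in $Y_i$ is hypergeometric, with mean $\theta n_i$
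and variance at most $\theta n_i$. The following facts are immediate.
\begin{itemize}
\item[(G1)] Given the pattern, the groups are independent under
$F_{N,k}(\lambda)$, and group $i$ consists of $K_i$ draws without replacement
from its own balls.
\item[(G2)] The restriction of $G\in\V_r(\lambda')$ to a pattern is a linear
combination of products over the groups (and the remaining draws) whose $i$-th
factor lies in $\V_{r_i}(\lambda'_i)$, with $\sum r_i\le r$. Here $\lambda'_i$
is $\lambda'$ conditioned on $Y_i$, and is arbitrary if $\lambda'(Y_i)=0$.
\end{itemize}

\smallskip
{\bf Interpolation.} If $Q$ is a polynomial of degree at most $s$ and the
points $z_0,\dots,z_s\in\mathbb C$ satisfy
$|z_a-z_{a'}|\ge\beta|a-a'|/s$, then Lagrange's formula and
$\sum_a\frac1{a!(s-a)!}=2^s/s!$ give
\begin{equation}\label{lagrange}
|Q(z)|\le\Big(\frac{2e}{\beta}\max_a|z-z_a|\Big)^s\max_a|Q(z_a)| .
\end{equation}

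\section{Centered corrections}\label{S:upper}

The symmetrized tensor product of symmetric signed measures is commutative and
associative, and $\|\mu\nu\|\le\|\mu\|\|\nu\|$. Put $v_x=\delta_x-\lambda$ and
$\Delta_s=\int v_x^s\,d\lambda(x)$. Define $D_j$ and $H_j$ by
\begin{equation}\label{defH}
\sum_{j\ge0}D_jt^j=\exp\Big(N\sum_{s\ge2}\frac{(-1)^{s-1}}s\Delta_st^s\Big),
\qquad H_j(\lambda)=\frac{(k)_j}{(N)_j}D_j\lambda^{k-j}.
\end{equation}
Thus $H_0=\lambda^{\otimes k}$, $H_1=0$, and $H_j\in\V_j(\lambda)$ is a
polynomial in $\lambda$ that does not depend on $X$. Let
$F^{[r]}=\sum_{j\le r}H_j$.

\begin{thm}\label{T:upper}
Let $\lambda\in\PN$.

a) $F_{N,k}(\lambda)=\sum_{j=0}^kH_j(\lambda)$.

b) $\|H_j(\lambda)\|\le(C\omega_{\lceil j/2\rceil})^{\lceil j/2\rceil}$ for
$2\le j\le k$.

c) There is an absolute constant $C_0\ge1$ such that, if $0\le r<k$ and
$C_0\omega_m\le1$, every $\mu_k$ of the form \eqref{rep} satisfies
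\[
\Big\|\mu_k-\int F^{[r]}(\lambda)\,d\alpha(\lambda)\Big\|\le(C_0\omega_m)^m .
\]
\end{thm}

Since $v_x$ has mass zero, $F^{[r]}(\lambda)$ has mass one and the same
$r$-point marginals as $F_{N,k}(\lambda)$.

Part a) is a short computation. Let $Y$ be the support of
$\lambda=\frac1N\sum\delta_{x_i}$ and $n_x=N\lambda(\{x\})$. As
$\sum_iv_{x_i}^s=N\Delta_s$ and $\Delta_1=0$,
\begin{equation}\label{product}
\sum_jD_jt^j=\prod_{i=1}^N(1+tv_{x_i})=\prod_{x\in Y}\Gamma_x(t),\qquad
\Gamma_x(t)=\sum_{s\ge0}\gamma_s(n_x)v_x^st^s,
\end{equation}
where $\gamma_s(n)=[t^s]\big((1+t)e^{-t}\big)^n$. Expanding
$F_{N,k}(\lambda)=\binom Nk^{-1}\sum_{|J|=k}\prod_{i\in J}(\lambda+v_{x_i})$
gives a), because $\binom{N-j}{k-j}/\binom Nk=(k)_j/(N)_j$.

We prepare b) with three lemmas. We have $\gamma_0=1$ and $\gamma_1=0$. The
inequality $|(1+t)e^{-t}|\le e^{|t|^2/2}$ and Cauchy's estimate give
\begin{equation}\label{gamma}
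|\gamma_s(n)|\le(en/s)^{s/2}.
\end{equation}
An integer $j\ge2$ has at most $2^j$ compositions, and those without a part
$1$ have at most $j/2$ parts. Hence
\begin{equation}\label{comp}
[t^j]\exp\Big(n\sum_{s\ge2}t^s\Big)\le2^j\max_{1\le a\le j/2}\frac{n^a}{a!}.
\end{equation}

\begin{lem}\label{L:free}
If $2\le j\le k$ and $n=\lceil j/2\rceil$, then $\|H_j\|\le(C\theta k/n)^n$.
\end{lem}
\begin{proof}
Let $q=\lfloor j/2\rfloor\ge n/2$. By $\|\Delta_s\|\le2^s$ and \eqref{comp},
$\|D_j\|\le4^j(eN/q)^q$. By \eqref{ratio},
$\|H_j\|\le C^n\theta^{j-2q}(\theta k/n)^q$. For odd $j$ use
$\theta\le\theta k/n$.
\end{proof}

For a measure $\nu$ on $Y^j$, let $\|\nu\|_2$ be the
$L^2(\lambda^{\otimes j})$ norm of its density. If $W$ is a homogeneous
polynomial of degree $j\le b$ in the $v_x$, its $\binom bj$ placements among
$b$ coordinates are orthogonal, so
\begin{equation}\label{orth}
\|W\lambda^{b-j}\|\le\|W\lambda^{b-j}\|_2=\binom bj^{-1/2}\|W\|_2 .
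\end{equation}

\begin{lem}\label{L:even}
Let $j=2q\le b$ and $W=\sum_{|a|=j}w_a\prod_{x\in Y}v_x^{a_x}$, where
$|w_a|\le\prod_x|\gamma_{a_x}(n_x)|$. Then
$\|W\lambda^{b-j}\|\le C^j(N/b)^q(1+\ell/q)^{q/2}$, the right side being $1$
if $q=0$.
\end{lem}
\begin{proof}
The map $\delta_x\mapsto v_x$ is the orthogonal projection onto the measures
of mass zero, so replacing $v_x$ by $\delta_x$ in $W$ does not decrease
$\|W\|_2$. The monomials $\prod\delta_x^{a_x}$ are orthogonal, with squared
norms $\frac1{j!}\prod a_x!\,(N/n_x)^{a_x}$. By \eqref{gamma},
$\|W\|_2^2\le(eN)^jM/j!$, where $M$ counts the multi-indices $a$ with $|a|=j$
and no entry equal to $1$. Choosing a composition of $j$ and then a support of
size at most $q$, we get
$M\le2^j\binom{\ell+q}q\le2^je^q(1+\ell/q)^q$. Now apply \eqref{orth} and
$(b)_j\ge(b/e)^j$.
\end{proof}

In odd degree an $L^2$ bound loses half a power of $N$. We recover it by
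estimating one color in total variation.

\begin{lem}\label{L:odd}
If $s$ is odd, $3\le s\le b$ and $b\ge k/3$, then
$\|\gamma_s(n_y)v_y^s\lambda^{b-s}\|\le C^s\theta^{-(s-1)/2}$ for all
$y\in Y$.
\end{lem}
\begin{proof}
Write $n=n_y$. By \eqref{comp}, $|\gamma_s(n)|\le2^sn^a/a!$ for some integer
$a\le(s-1)/2$. We have $\|v_y\|\le2$, $\|v_y\|_2^2\le N/n$ and
$\binom bs\ge(b/s)^s$. So \eqref{orth} gives
\[
\|v_y^s\lambda^{b-s}\|\le2^s\min\Big\{1,\frac s{\theta n}\Big\}^{s/2}
\le2^s\Big(\frac s{\theta n}\Big)^a .
\]
Multiply the two bounds and use $s^a/a!\le e^s$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{T:upper}]
Let $n=\lceil j/2\rceil$. In view of Lemma \ref{L:free}, b) follows from
\begin{equation}\label{goal}
\|H_j\|\le(C\theta)^n(1+\ell/n)^{n/2}.
\end{equation}
For even $j$ this is Lemma \ref{L:even} with $W=D_j$ and $b=k$, together with
\eqref{ratio}. For $j>k/2$ it follows from Lemma \ref{L:free}, since
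$k/n\le4$.

There remains $j=2n-1\le b:=\lfloor k/2\rfloor$. Order $Y$ and telescope
$\prod\Gamma_x(t)-\prod\Gamma_x(-t)$. This gives
\[
D_j=\sum_{y\in Y}\ \sum_{3\le s\le j,\ s\text{ odd}}\gamma_s(n_y)v_y^s\,W_{y,s},
\qquad W_{y,s}=[t^{j-s}]\prod_{x<y}\Gamma_x(t)\prod_{x>y}\Gamma_x(-t).
\]
Split $\lambda^{k-j}=\lambda^{b-s}\lambda^{b-(j-s)}\lambda^{k-2b}$, and apply
Lemma \ref{L:odd} to the first factor of each term and Lemma \ref{L:even} to
$W_{y,s}$. Here $q=(j-s)/2\le n-2$, and $(1+\ell/q)^q$ increases with $q$.
Therefore
\[
\|D_j\lambda^{k-j}\|\le C^n\,\ell\,\theta^{-(n-1)}(1+\ell/n)^{(n-2)/2}.
\]
Since $\ell\le n(1+\ell/n)$, \eqref{ratio} yields \eqref{goal}.

For c), note that $j>r$ implies $\lceil j/2\rceil\ge m$, that each value of
$\lceil j/2\rceil$ occurs at most twice, and that $\omega_n$ decreases in $n$.
Sum the geometric series from b), with $C_0=4C$, and integrate against
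$\alpha$.
\end{proof}

\section{Optimality among all $r$-body corrections}\label{S:opt}

\begin{thm}\label{T:opt}
For every $X$ and all $0\le r<k\le N$,
\[
\big(c\min\{1,\omega_m\}\big)^m\le E_r\le\big(C\min\{1,\omega_m\}\big)^m .
\]
\end{thm}

The upper bound follows from Theorem \ref{T:upper} c) and the trivial bound
$E_r\le1$. For the lower bound we need one lemma for few colors and one for
many.

\begin{lem}\label{L:two}
$E_r\ge(c\theta)^m$.
\end{lem}
\begin{proof}
Use two colors $0,1$. Let $p=\lambda(\{1\})$, $g(x)=x-p$, and
\[
f_j(p)=[t^j]\,(1+(1-p)t)^{Np}(1-pt)^{N(1-p)} .
\]
Logarithmic differentiation in $t$ gives $f_0=1$, $f_1=0$ and
\[
(j+1)f_{j+1}=(2p-1)jf_j-p(1-p)(N-j+1)f_{j-1}.
\]
So $f_j$ is a polynomial in $p$ of degree at most $j$. At $p=(1+\ii)/2$ we
have $f_j=\ii^ja_j$, where $(j+1)a_{j+1}=ja_j+\frac12(N-j+1)a_{j-1}$. For
indices up to $N$ it follows that $a_j\ge0$, that
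$a_{2q}\ge2^{-q}\binom{N/2}q\ge(N/4q)^q$, and that
$a_{2q+1}\ge\frac23a_{2q}$ for $q\ge1$. Apply \eqref{lagrange} with the nodes
$a\lfloor N/j\rfloor/N$, $0\le a\le j$, and $\beta=1/2$. For each
$2\le j\le k$ we obtain a $p\in\{0,\frac1N,\dots,1\}$ such that
$h_j:=f_j(p)(k)_j/(N)_j$ satisfies
\begin{equation}\label{hlow}
|h_j|\ge(c\theta)^j(N/j)^{\lfloor j/2\rfloor}.
\end{equation}
On the other hand, the proof of \eqref{gamma} gives
$|h_i|\le\theta^i(eN/i)^{i/2}$ for all $i\ge1$.

If $2m>k$, then $k=2m-1=r+1$. Take $j=k$. The function $g^{\otimes k}$ is
bounded by $1$, annihilates $\V_r(\lambda)$, and has integral $h_k$ against
$F_{N,k}(\lambda)$. By \eqref{hlow}, $|h_k|\ge(c\theta)^m$.

If $2m\le k$, take $j=2m>r$ and $y_0=\eps\sqrt{j/k}$, with $\eps\le1/4$. For
$0\le y\le y_0$ the function $(1+\ii yg)^{\otimes k}$ is bounded by $e^m$. Its
integral against $F_{N,k}(\lambda)$ is $\sum_{i\le k}h_i(\ii y)^i$, while its
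integral against $G\in\V_r(\lambda)$ is a polynomial $Q(y)$ of degree at most
$r$. Moreover
$\sum_{i>2j}|h_i|y_0^i\le\sum_{i>2j}(2\eps^2\theta)^{i/2}\le(2\eps^2\theta)^{2m}$.
So on $[0,y_0]$
\[
\Big|\sum_{i\le2j}h_i(\ii y)^i-Q(y)\Big|
\le e^m\|F_{N,k}(\lambda)-G\|+(2\eps^2\theta)^{2m}.
\]
By \eqref{lagrange}, the same bound times $C^m$ holds on the circle $|y|=y_0$.
Cauchy's estimate for the $j$-th coefficient and \eqref{hlow} give
\[
(c\eps^2\theta)^m\le|h_j|y_0^j
\le C^m\big(\|F_{N,k}(\lambda)-G\|+(2\eps^2\theta)^{2m}\big).
\]
A sufficiently small absolute $\eps$ absorbs the last term.
\end{proof}

Call an urn \emph{uniform} if all its colors have the same number of balls.

\begin{lem}\label{L:one}
Let $\lambda$ be a uniform urn with $d\ge2$ colors and $n$ balls, let
$2\le b\le n$, and put $\sigma(b)=\frac bn\min\{b,\sqrt d\}$. There is a
function $\phi$ of $b$ draws, with $|\phi|\le1$, which annihilates
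$\V_1(\lambda)$ and satisfies
$\int\phi\,dF_{n,b}(\lambda)\ge c\min\{1,\sigma(b)\}$.
\end{lem}
\begin{proof}
Take the state space to be the support of $\lambda$. Let $\phi_0$ be the sign
of $F_{n,b}(\lambda)-\lambda^{\otimes b}$, and
$\phi=\frac12(\phi_0-\int\phi_0\,d\lambda^{\otimes b})$. This function is
invariant under permutations of the colors. Its conditional expectation under
$\lambda^{\otimes b}$ given one coordinate is therefore constant, hence zero.
So $\phi$ annihilates $\V_1(\lambda)$, and it suffices to show
\begin{equation}\label{tvlow}
\|F_{n,b}(\lambda)-\lambda^{\otimes b}\|\ge c\min\{1,\sigma(b)\}.
\end{equation}
The left side is nondecreasing in $b$. Since $\sigma(2)\le2$ and
$\sigma(b+1)\le\frac94\sigma(b)$, we may assume $\sigma:=\sigma(b)\le3$.

The density of $H_2$ is $-U/(n-1)$, where
$U=\sum_{a<a'}(d\,1_{x_a=x_{a'}}-1)$. We claim that
$\E|U|\ge cb\min\{b,\sqrt d\}$ under $\lambda^{\otimes b}$. If $d>b^2$, then
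$U=-\binom b2$ with probability at least $1/2$. If $d\le b^2$, expand $\E U^4$
over multigraphs with four edges. A term vanishes if some vertex has degree
one. Otherwise there are at most four vertices, and the term is at most
$16d^3$ if there are two, and at most $16d^2$ if there are three or four.
Hence $\E U^4\le C(b^2d^3+b^4d^2)\le Cb^4d^2$. As $\E U^2=\binom b2(d-1)$, the
claim follows from H\"older's inequality. Thus $\|H_2\|\ge c\sigma$.

Theorem \ref{T:upper} b) gives $\|H_j\|\le C^j\sigma$. Resampling each
coordinate from $\lambda$ with probability $1-t$ is a contraction which
multiplies $H_j$ by $t^j$. Therefore
$\|F_{n,b}(\lambda)-\lambda^{\otimes b}\|\ge\sigma\big(ct^2-\sum_{j\ge3}(Ct)^j\big)$,
and a small absolute $t$ gives \eqref{tvlow}.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{T:opt}]
If $m\ge\min\{k,\ell\}/64$, then $\omega_m\le C\theta$ and Lemma \ref{L:two}
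applies. Otherwise form $2m$ groups of
$d=\lfloor(\ell-1)/(2m)\rfloor\ge\ell/(4m)$ colors. Give each of these colors
$\lfloor N/(2md)\rfloor\ge1$ balls, and give the remaining balls one further
color. Each group has $n\ge N/(4m)$ balls, so $\theta n\ge k/(4m)\ge16$.

Call group $i$ good if $K_i\ge\theta n/2$. By Chebyshev's inequality this
fails with probability at most $1/4$. By Markov's inequality, at least $m$
groups are good with probability at least $1/2$. On each pattern with at least
$m$ good groups, let $\varphi$ be the product of the functions of Lemma
\ref{L:one} over the first $m$ of them. On the other patterns let $\varphi=0$.

In each product in (G2), one of the $m$ chosen groups has $r_i\le1$, because
$r<2m$. So $\varphi$ annihilates $\V_r(\lambda)$. Good groups have
$\sigma(K_i)\ge c\omega_m$, so (G1) gives
$\int\varphi\,dF_{N,k}(\lambda)\ge\frac12(c\min\{1,\omega_m\})^m$. Since
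$|\varphi|\le1$, this is a lower bound for $E_r$.
\end{proof}

\section{Below the threshold: arbitrary priors}\label{S:thresh}

\begin{thm}\label{T:thresh}
For every $\eps\in(0,1)$ there is $c_\eps>0$, depending only on $\eps$, with
the following property. If $r+1\le c_\eps\min\{R,k\}$, there are
$\lambda\in\PN$ and a Borel set $A\subset X^k$ such that
$F_{N,k}(\lambda)(A)\ge1-\eps$ and
\[
|G(A)|\le\eps\|G\|\qquad\text{for all }\lambda'\in\PP(X)\text{ and }
G\in\V_r(\lambda').
\]
\end{thm}

Consequently, let $\tilde\mu=\int G_u\,d\beta(u)$ be any mixture with
$G_u\in\V_r(\lambda_u)$ and $\int\|G_u\|\,d\beta\le M$. Then
$F_{N,k}(\lambda)(A)-\tilde\mu(A)\ge1-(M+1)\eps$. Some bound on the mass is
needed, since every exchangeable law is a signed mixture of independent
measures; see the references in \cite{CFV}.

Given an urn with color set $Y$, call $b$ \emph{$(h,\eta)$-separating} if some
$A\subset Y^b$ has probability at least $1-\eta$ under $b$ draws without
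replacement, while $|G(A)|\le\eta\|G\|$ for all $\lambda'\in\PP(Y)$ and all
$G\in\V_h(\lambda')$ on $Y^b$. The first lemma shows that the orders of
different groups add up.

\begin{lem}\label{L:ampl}
Let $\eta\le1/16$. Suppose that an urn has $s\ge1$ groups and that, for each
$i$, $K_i$ is $(h,\eta)$-separating for group $i$ with probability at least
$1-\eta$. If $r\le(h+1)s/4$, then $k$ is $(r,4\sqrt\eta)$-separating for the
whole urn.
\end{lem}
\begin{proof}
Say that group $i$ succeeds if $K_i$ is separating and its draws lie in the
corresponding set $A_i$. Let $A$ be the event that at least $3s/4$ groups
succeed. By (G1) each group fails with probability at most $2\eta$. So $A$ has
probability at least $1-8\eta\ge1-4\sqrt\eta$.

Fix $\lambda'$, $G\in\V_r(\lambda')$ and a pattern. For each group with $K_i$
separating, the Hahn--Banach theorem gives $1_{A_i}=\psi_i+\chi_i$, where
$|\psi_i|\le\eta$, $|\chi_i|\le2$, and $\chi_i$ annihilates
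$\V_h(\lambda_i')$. Decompose $1_A$ according to the set of successful groups.
On our pattern it becomes a sum of at most $3^s$ products of factors
$\psi_i$, $\chi_i$, $1-1_{A_i}$, each with at least $3s/4$ factors of the
first two kinds.

By (G2), a product with more than $s/4\ge r/(h+1)$ factors $\chi_i$ has
integral zero against $G$ on this pattern. Every other product is bounded by
$2^{s/4}\eta^{s/2}$. Summing over patterns gives
$|G(A)|\le(4\sqrt\eta)^s\|G\|\le4\sqrt\eta\,\|G\|$.
\end{proof}

\begin{lem}\label{L:coll}
For a uniform urn with $d$ colors and $n$ balls, $b\le n$ is
$(0,\eta)$-separating as soon as $\tau=b^2d/n^2$ exceeds a constant depending
only on $\eta$.
\end{lem}
\begin{proof}
Since $\tau\le\min\{b,d\}$, we may assume $b,d\ge4$. Let
$Z=\binom b2^{-1}\sum_{a<a'}1_{x_a=x_{a'}}$ and
$A=\{Z\le\frac1d-\frac1{4n}\}$.

Without replacement, $\E Z=\frac{n/d-1}{n-1}\le\frac1d-\frac1{2n}$. Let
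$v\le1/d$ be the variance of one indicator. If all $n$ balls are drawn, then
$\sum_{a'\ne a}1_{x_a=x_{a'}}$ is constant for each $a$. It follows that two
indicators have covariance $-v/(n-2)$ if they share one index, and
$v/\binom{n-2}2$ if they share none. Thus
$\operatorname{Var}Z\le2v/\binom b2\le8/(b^2d)$, and $A$ fails with
probability at most $128/\tau$.

Under $\lambda'^{\otimes b}$, write $\lambda'(\{x\})=\frac1d+w_x$ and
$\zeta=\sum w_x^2$. Then $\E Z=\frac1d+\zeta$. Indicators with disjoint
indices are independent, and those sharing one index have covariance at most
$\sum_x\lambda'(\{x\})w_x^2\le\zeta/d+\zeta^{3/2}$. By Chebyshev's inequality,
\[
\lambda'^{\otimes b}(A)\le\frac{C}{(\zeta+\frac1{4n})^2}
\Big(\frac{1}{b^2d}+\frac\zeta{b^2}+\frac\zeta{bd}+\frac{\zeta^{3/2}}b\Big)
\le C\Big(\frac1\tau+\frac n{b^2}+\frac n{bd}+\frac{\sqrt n}b\Big).
\]
Since $\tau\le b^2/n$ and $\tau\le bd/n$, this is at most $C/\sqrt\tau$.
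\end{proof}

When $k$ is close to $N$ we use instead that an $h$-body correction cannot be
concentrated on a short range of counts.

\begin{lem}\label{L:fourier}
Let $\lambda'$ be a law on $\{0,1\}$ with mean $p$, let $1\le h\le b/2$, and
let $G\in\V_h(\lambda')$ on $\{0,1\}^b$. Put $S=\sum x_a$ and
$P(z)=\int z^S\,dG$. For $0<t_0\le1$ and real $t$,
\begin{equation}\label{extrap}
|P(e^{\ii t})|\le\big(C(1+|t|/t_0)\big)^he^{bt_0^2/4}\,
|1-p+pe^{\ii t}|^{b-h}\,\|G\| .
\end{equation}
Moreover, there are absolute constants $C_1\ge20$ and $c_0>0$ such that:

a) if $\frac18\le p\le\frac78$ and $C_1\sqrt{h/b}\le|t|\le\pi$, then
$|P(e^{\ii t})|\le e^{-bt^2/200}\|G\|$;

b) if $h\le c_0b$ and $|\kappa-b/2|\le b/8$, then
$|G(S=\kappa)|\le C\sqrt{h/b}\,\|G\|$, for every $p$.
\end{lem}
\begin{proof}
We have $P(z)=Q(z)(1-p+pz)^{b-h}$ with $\deg Q\le h$, and
\[
|1-p+pe^{\ii t}|^2=1-4p(1-p)\sin^2(t/2).
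\]
For $|t|\le1$ this is at least $e^{-t^2/2}$. So
$|Q(e^{\ii t})|\le e^{bt_0^2/4}\|G\|$ for $|t|\le t_0$. By \eqref{lagrange}
with the nodes $e^{\ii at_0/h}$,
$|Q(e^{\ii t})|\le(C(1+|t|/t_0))^he^{bt_0^2/4}\|G\|$ for all $t$. This proves
\eqref{extrap}.

For a), take $t_0=\sqrt{h/b}$ and $x=|t|/t_0$. Here
$|1-p+pe^{\ii t}|^{b-h}\le e^{-bt^2/100}$, so \eqref{extrap} is at most
$(C(1+x)e^{-x^2/100})^h\|G\|$. For $x\ge C_1$ this is at most
$e^{-hx^2/200}\|G\|$.

For $\frac18\le p\le\frac78$, b) follows from a), the bound
$|P(e^{\ii t})|\le\|G\|$ and Fourier inversion. By symmetry it remains to
treat $p<\frac18$. With $t_0=1/4$, the coefficients of $Q$ are at most
$C^he^{b/64}\|G\|$. If $c_0\le1/8$, then $\kappa-h\ge b/4$. By Hoeffding's
inequality, a binomial variable with parameters $b-h$ and $p$ is at least
$b/4$ with probability at most $e^{-b/32}$. Hence
$|G(S=\kappa)|\le C^he^{-b/64}\|G\|\le e^{-b/100}\|G\|$ for small $c_0$.
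\end{proof}

\begin{proof}[End of the proof of Theorem \ref{T:thresh}]
Let $\eta=\eps^2/16$. We choose $B$ large and $\bt_0\le\eta/2$ small in terms
of $\eta$, and then $c_\eps$ small in terms of these. In both cases below we
verify the hypotheses of Lemma \ref{L:ampl}.

\emph{Case $\bt\ge\bt_0$.} Let $d=\lceil B/\theta^2\rceil$ and
$s=\lfloor(\ell-1)/d\rfloor$. Since
$(\ell-1)/d\ge\theta^2\ell/(4B)\ge\bt_0R/(4B)$, we have $s\ge4(r+1)$. Form $s$
groups of $d$ colors with $\lfloor N/(sd)\rfloor\ge1$ balls of each color, and
give the remaining balls one further color. A group has $n\ge d$ balls, so
$\theta n\ge B$. Thus $K_i\ge\theta n/2$ with probability at least
$1-4/B\ge1-\eta$. In that case $K_i^2d/n^2\ge B/4$, and $K_i$ is
$(0,\eta)$-separating by Lemma \ref{L:coll}.

\emph{Case $\bt<\bt_0$.} Let
$s=\min\{\lfloor\ell/2\rfloor,\lfloor N/B\rfloor\}$, which is at least $1$
because $N\ge k\ge1/c_\eps$. Spread the balls as evenly as possible over $2s$
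colors, and group the colors in pairs. A group has $n$ balls, where
$B/2\le N/(2s)\le n\le2N/s$. By Markov's inequality, $b=K_i$ satisfies
$n-b\le\bt n/\eta\le n/2$ with probability at least $1-\eta$.

For such $b$, the count $S$ of one color of the pair has mean within $1/2$ of
$b/2$, and variance at most $(n-b)/2$. Put $w=1+\sqrt{\bt n}/\eta$, which is
at most $b/8$ for large $B$. The set $A_i=\{|S-b/2|\le w\}$ has probability at
least $1-\eta$. Let $h=\lfloor c\eta^4\min\{N/s,1/\bt\}\rfloor$ with $c$ small
and absolute. Then $h\le c_0b$, and $h\ge1$ by the choice of $B$ and $\bt_0$.
For every $\lambda'$ and $G\in\V_h(\lambda')$, Lemma \ref{L:fourier} b) gives
\[
|G(A_i)|\le C\big(\sqrt{hs/N}+\sqrt{h\bt}/\eta\big)\|G\|\le\eta\|G\| .
\]
So $b$ is $(h,\eta)$-separating. Finally $s\ge\min\{\ell/3,N/(2B)\}$, whence
\[
(h+1)s\ge c\eta^4\min\{N,s/\bt\}\ge\frac{c\eta^4}{3B}\min\{k,R\}\ge4r .
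\qedhere
\]
\end{proof}

\section{Above the threshold: probability measures}\label{S:pos}

Throughout this section $k<N$ and $0\le r<k$. Define
\[
\xi=\frac{N-k}{k}\sqrt{\frac m{m+\ell}},\qquad I=m\log(1+\xi).
\]

\begin{thm}\label{T:pos}
There is an absolute constant $C_*\ge4$ such that the following holds whenever
$m\ge C_*R$.

a) There are symmetric probability measures $G(\lambda)\in\V_r(\lambda)$,
depending measurably on $\lambda\in\PN$, such that every $\mu_k$ of the form
\eqref{rep} satisfies
\[
\Big\|\mu_k-\int G(\lambda)\,d\alpha(\lambda)\Big\|\le8e^{-cI}.
\]

b) If $r\le k/2$, then $E_r\ge\frac12e^{-CI}$.
\end{thm}

We record the size of $\xi$. From
$\xi^2=\frac{\bt}R\cdot\frac{m\ell}{m+\ell}\ge\frac12\min\{\bt^2/\theta^2,\ \bt m/R\}$
and $m\ge4R$ we obtain
\begin{equation}\label{xi}
\xi\ge1/\sqrt2\ \text{ if }\theta\le\tfrac12,\qquad
\bt/\sqrt2\le\xi\le2\bt\ \text{ if }\theta>\tfrac12 .
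\end{equation}
In the first case we also have $\xi^2\ge1/(4R)$, and in the second
$\bt\ge1/(2R)$. Hence $I\ge\log(1+m\xi)\ge\log(1+c\sqrt{m/R})$. In particular
the error in a) tends to zero as $m/R\to\infty$, uniformly in all parameters.

The construction makes the colors independent by randomizing the sample size.
We begin with a single color. Let $\psi$ be the square root of the density of
${\rm Bin}(n,\theta)$ with respect to ${\rm Poi}(n\theta)$. Expand the unit
vector $\psi=\sum_j\hat\psi_j\mathsf C_j$ in the orthonormal Charlier
polynomials, and let $L$ be a random variable with $\Prob(L=j)=\hat\psi_j^2$.

\begin{lem}\label{L:charlier}
$\E L\le\theta^2/\bt$, and $\E\binom Lj\le(C\theta/\bt)^j$ for all $j\ge1$.
\end{lem}
\begin{proof}
The forward difference satisfies
$\nabla\mathsf C_j=\sqrt{j/(n\theta)}\,\mathsf C_{j-1}$, so
$\E\binom Lj=\frac{(n\theta)^j}{j!}\|\nabla^j\psi\|^2$ in
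$L^2({\rm Poi}(n\theta))$. Put $a=n\bt$. We have $\psi(\kappa)=0$ for
$\kappa>n$. For $\kappa\le n$ and $\nu=n-\kappa$, we have
$\psi(\kappa+i)/\psi(\kappa)=\sqrt{(\nu)_i/a^i}=:U_\nu(i)$. Hence
\begin{equation}\label{moments}
\E\binom Lj=\frac{(n\theta)^j}{j!}\,\E\,|\nabla^jU_\nu(0)|^2,
\qquad\nu\sim{\rm Bin}(n,\bt).
\end{equation}
For $j=1$ this is at most $n\theta\,\E(\nu/a-1)^2=\theta^2/\bt$.

For $\nu\ge1$ let $u(i)=\sqrt{(\nu)_i/\nu^i}$. We claim that
$|\nabla^iu(0)|\le(Ci/\nu)^{i/2}$ for $i\ge1$. If $i>\nu/16$, this follows
from $0\le u\le1$. Otherwise $u=e^{\phi/2}$ on $\{0,\dots,i\}$, where
\[
\phi(z)=\log\Gamma(\nu+1)-\log\Gamma(\nu+1-z)-z\log\nu .
\]
On the disc $|z|\le\nu/2$ we have
$|\phi''|\le\sum_{l\ge1}(\nu/2+l)^{-2}\le2/\nu$. As $\phi(0)=\phi(1)=0$, it
follows that $|\phi(z)|\le|z||z-1|/\nu$ there. So $|e^{\phi/2}|\le C^i$ within
distance $\sqrt{i\nu}$ of $[0,i]$. By Cauchy's estimate, the $i$-th derivative
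of $e^{\phi/2}$ on $[0,i]$ is at most $i!\,C^i(i\nu)^{-i/2}$, which proves the
claim.

With $y=\sqrt{\nu/a}$ we have $U_\nu(i)=y^iu(i)$, so
$\nabla^jU_\nu(0)=((y-1)+y\nabla)^ju(0)$. By the claim,
\[
|\nabla^jU_\nu(0)|\le a^{-j/2}\big(|\sqrt\nu-\sqrt a|+\sqrt{Cj}\big)^j .
\]
This also holds for $\nu=0$. Chernoff's bound and the inequality
$x\log(x/a)-x+a\ge(\sqrt x-\sqrt a)^2$ give
$\Prob(|\sqrt\nu-\sqrt a|\ge t)\le2e^{-t^2}$. Therefore
$\E|\nabla^jU_\nu(0)|^2\le(Cj/a)^j$, and \eqref{moments} concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:pos} a)]
On vectors of color counts $\kappa=(\kappa_x)_{x\in Y}$ consider
$\mathbf B=\bigotimes_x{\rm Bin}(n_x,\theta)$ and
$\mathbf P=\bigotimes_x{\rm Poi}(n_x\theta)$. Let
$\Psi=\sqrt{d\mathbf B/d\mathbf P}$, and let $q$ be its orthogonal projection
in $L^2(\mathbf P)$ onto the polynomials of total degree less than $m$. As
$\Psi$ is a product, $\|\Psi-q\|^2=\Prob(\Lambda\ge m)$, where $\Lambda$ is a
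sum of at most $\ell$ independent variables of the kind in Lemma
\ref{L:charlier}. For $0\le t\le c\bt/\theta$, that lemma gives
\[
\E(1+t)^\Lambda\le\exp\big(tR+C\ell(t\theta/\bt)^2\big).
\]
Taking $t=\eps\xi$ with $\eps$ small and absolute, we get
\begin{equation}\label{tail}
\Prob(\Lambda\ge m)\le(1+\eps\xi)^{-m}
\exp\big(\eps\xi R+C\eps^2\min\{\ell,m\}\big).
\end{equation}
If $\theta\le\frac12$, then $\xi R\le\theta\sqrt{\ell m}\le m/\sqrt{C_*}$ and
$\log(1+\eps\xi)\ge\eps/4$, by \eqref{xi}. If $\theta>\frac12$, then
$R\le m/C_*$, $\ell\le6\xi m/C_*$ and $\log(1+\eps\xi)\ge\eps\xi/2$. In both
cases, for $\eps$ small and $C_*$ large, the argument of the exponential in
\eqref{tail} is at most $\frac m2\log(1+\eps\xi)$. Thus
$\Prob(\Lambda\ge m)\le e^{-\eps I/2}$. By the Cauchy--Schwarz inequality,
\[
\|q^2\mathbf P-\mathbf B\|\le\|q-\Psi\|\,\|q+\Psi\|\le2e^{-\eps I/4}.
\]

We now return to samples of size $k$. Let $\mathcal K$ be the substochastic
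kernel which discards $\kappa$ if $|\kappa|<k$, and otherwise draws $k$ balls
without replacement from the urn with counts $\kappa$. The law $\mathbf B$
arises by keeping each ball of $\lambda$ with probability $\theta$. So
$\mathcal K\mathbf B=\pi F_{N,k}(\lambda)$, where
$\pi=\Prob({\rm Bin}(N,\theta)\ge k)$. We have $\pi\ge\frac12$, because the
mean of a binomial law is a median when it is an integer \cite{KB}.

Given $|\kappa|=K$, the law $\mathbf P$ is that of the counts of $K$
independent draws from $\lambda$. Since $q^2$ has degree at most $2m-2\le r$,
it is a sum of functions of at most $r$ of these draws. Taking $k$-point
marginals and summing over $K\ge k$ shows that
$G'=\pi^{-1}\mathcal K(q^2\mathbf P)$ lies in $\V_r(\lambda)$. It is symmetric
and nonnegative, and it is nonzero because $q$ is a nonzero polynomial.
Moreover $\|G'-F_{N,k}(\lambda)\|\le4e^{-\eps I/4}$. Normalizing $G'$ at most
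doubles this error and defines $G(\lambda)$. Its weights depend only on the
multiplicities $n_x$, so $G$ is Borel in $\lambda$, and we may integrate
against $\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:pos} b)]
Let $\bt_1$ be a small absolute constant. If $\bt\ge\bt_1$, then $\xi\ge c$ by
\eqref{xi}. We have $\theta\sqrt{1+\ell/m}=\bt/\xi$ and, since $m+\ell\le2N$,
also $\theta k/m\ge\bt^2/(2\xi^2)$. So $\min\{1,\omega_m\}\ge c(1+\xi)^{-2}$,
and Theorem \ref{T:opt} gives $E_r\ge e^{-CI}$.

Let $\bt<\bt_1$. Then $I\ge c\bt m$, $N\ge1/\bt_1$ and $N-k+1\le4\bt k$. Take
the urn with $\lceil N/2\rceil$ ones and $\lfloor N/2\rfloor$ zeros, and pair
ones with zeros. Condition on the number of draws from each pair and from the
unpaired ball, if there is one. Then $S-k/2$ is a sum of at most $N-k$
independent symmetric variables $\pm\frac12$, plus $0$ or $\frac12$.
Consequently, for $0<t<\pi$,
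\begin{equation}\label{char}
\Big|\int e^{\ii tS}\,dF_{N,k}(\lambda)\Big|\ge\cos(t/2)^{4\bt k}.
\end{equation}

Put $h=\max\{r,1\}\le\min\{2m,k/2\}$. We claim that there is $t\in(0,\pi)$
with $\cos(t/2)\ge e^{-Ch/k}$ and $|\int e^{\ii tS}dG|\le e^{-2h}\|G\|$ for
all $G\in\V_h(\lambda)$. If $h\le k/C_1^2$, take $t=C_1\sqrt{h/k}$ in Lemma
\ref{L:fourier} a). Otherwise \eqref{extrap} with $t_0=1$ gives the bound
$C^k(\cos(t/2)+1/N)^{k/2}\|G\|$ when $\cos(t/2)+1/N\le1$. This is at most
$e^{-k}\|G\|$ if $\cos(t/2)$ is a small absolute constant and $\bt_1$ is
small. The claim follows.

If $\|G\|>2$, the distance from $G$ to $F_{N,k}(\lambda)$ exceeds $1$. If
$\|G\|\le2$, then by \eqref{char} it is at least $e^{-C\bt h}-2e^{-2h}$. When
$C\bt_1\le\frac12$, this is at least
$\frac12e^{-C\bt h}\ge\frac12e^{-CI}$.
\end{proof}

\section{Applications to optimal transport}\label{S:ot}

Let $\Phi\in C_b(X^k)$ be a symmetric interaction. By \cite[Theorem 8.1]{CFV},
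the symmetric $N$-marginal transport cost with one-point marginal $\rho$ is
\[
C_{N,k}(\rho)=\inf\Big\{\int\!\!\int\Phi\,dF_{N,k}(\lambda)\,d\alpha(\lambda)\ :\
\alpha\in\PP(\PN),\ \int\lambda\,d\alpha=\rho\Big\}.
\]
Let $C^{[r]}_{N,k}(\rho)$ be the same infimum with $F^{[r]}$ in place of
$F_{N,k}$. The two problems have the same admissible set, so Theorem
\ref{T:upper} c) gives the following.

\begin{coro}
If $C_0\omega_m\le1$, then
$|C_{N,k}(\rho)-C^{[r]}_{N,k}(\rho)|\le(C_0\omega_m)^m\|\Phi\|_\infty$ for all
$\rho\in\PP(X)$.
\end{coro}

For instance, pair corrections alone give a remainder of order $k^4/N^2$ on
any state space, and of order $\ell k^2/N^2$ on a space of $\ell$ points.

\end{document}
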